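# A short proof of blowup of both fields in a one-dimensional MHD model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Yang proved that the velocity and the magnetic field of a one-dimensional MHD model can both become unbounded in finite time. We give a short self-contained proof. An explicit indefinite quadratic form replaces their spectral analysis. The argument treats all transport parameters near $1/2$ at once, and it applies to an open set of data that includes compactly supported ones.

## 1. Introduction

Let $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy$ and $Pf(x)=\int_0^xHf$. We study real odd solutions on $\mathbb R$ of the model of Dai, Vyas and Zhang [3]:
$$
\begin{aligned}
\omega_t+a(u\omega_x-BJ_x)&=\omega u_x-JB_x, & u&=P\omega,\\
J_t+a(uJ_x-B\omega_x)&=\omega B_x-Ju_x, & B&=PJ.
\end{aligned}\tag{1}
$$
The equivalent Elsässer form has unknowns $\omega\pm J$. For $J=0$ and $a=\frac12$, Chen [1] and Lushnikov, Silantyev and Siegel [6] found a self-similar blowup with profile
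$$
F=-\frac{16y}{3(1+y^2)^2},\qquad U=PF=\frac{8y}{3(1+y^2)}.
$$
Chen also proved its stability.

**The known result.** Dai and Yang [4] state that, for suitable odd $\omega_0,f$ and all small $\varepsilon>0$, the data $(\omega_0,\varepsilon f)$ give a smooth solution on a finite interval $[0,T)$ with $u(t),B(t)\in L^2$ and, near $T$,
$$
c(T-t)^{-\kappa}\le\|u(t)\|_\infty\le C(T-t)^{-\kappa},\qquad \|B(t)\|_\infty\ge c\varepsilon(T-t)^{-\gamma}.\tag{2}
$$
The constants do not depend on $\varepsilon$. Their two main theorems are the following cases.

* **(A)** $a=\frac12$, $\omega_0=F$, $f\in C_c^\infty$, $\kappa=\frac23$, and $\gamma=\frac23+\lambda_*$ for some $\lambda_*\in(-\frac{23}{36},-\frac12)$.
* **(B)** $a$ is near $\frac12$, and $\omega_0,f\in C_c^\infty$ and $\kappa,\gamma>0$ depend on $a$.

Their proof is the only one I know. For (B) it takes $\omega_0$ to be an exact self-similar profile, which is not compactly supported. We prove both statements as written.

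Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. Let $X$ be the Hilbert space of odd $f\in H^2$ with finite norm
$$
\|f\|_X^2=\|yf\|^2+\|yf'\|^2+\|f''\|^2 .
$$
Since $\|f\|\le2\|yf'\|$, this norm controls $\|f\|_{H^2}$ and $\|yf\|_{H^1}$. Let $\mathcal S$ be the set of odd $f$ with $(1+y^2)f\in H^m$ for all $m$. It contains $F$.

**Theorem 1.** *There are $\delta,c,C>0$, $\gamma\in(\frac1{36},\frac16)$ and exponents $\kappa_a>0$, with $|\kappa_a-\frac23|\le C|a-\frac12|$, such that the following holds. Let $\omega_0,f\in\mathcal S$ and*
$$
|a-\tfrac12|<\delta,\qquad\|\omega_0-F\|_X<\delta,\qquad\|f-F\|_X<\delta,\qquad0<\varepsilon<\delta.
$$
*Then the solution of (1) with data $(\omega_0,\varepsilon f)$ is smooth on a finite interval $[0,T)$. For every $t\in[0,T)$ we have $u(t),B(t)\in L^2$, and (2) holds with $\kappa=\kappa_a$.*

Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$, and put $f=\chi(\cdot/R)F$ with $R$ large. Then $\omega_0=F$ gives (A) with $\lambda_*=\gamma-\frac23$, and $\omega_0=f$ gives (B).

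**What is new.** The proof in [4] finds an eigenvalue of the linearized magnetic operator by two-parameter shooting for a singular ODE. It also uses a separate sum-of-squares identity, Fredholm theory, regularity of an adjoint eigenfunction, and weighted third- and fourth-order energies. For $a\neq\frac12$ it needs exact profiles and spectral perturbation theory.

We need none of these steps. One matrix computation (Lemma 2) gives both the upper and the lower bound on the magnetic field. Its inequalities are strict, so they survive the nonlinear terms and the change of $a$. Two short energy estimates then finish the proof. The open set of data and the uniformity in $a$ are also new. Section 6, which is not needed for Theorem 1, shows that the method also recovers the spectral value of the exponent used in [4].

**Credit.** The plan of perturbing $(F,0)$, and the sine expansion in Section 3, come from [4]. Dynamic rescaling with singular weights follows Chen, Hou and Huang [2]. Lemma 5 is a variant, with a different weight, of an estimate in [1]. Proving growth with an indefinite function is the classical idea of Lyapunov and Chetaev.

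## 2. Preliminaries

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $a,\delta,\varepsilon$, the data and time.

### Standard facts

The operator $H$ is a skew-adjoint isometry of $L^2$ that reverses parity. We use a commutation identity and Hardy's inequality:
$$
H(yg)=yHg-\frac1\pi\int g,\qquad\quad \Big\|\frac g{y^k}\Big\|\le\frac2{2k-1}\Big\|\frac{g'}{y^{k-1}}\Big\|\quad(g(0)=0,\ k\ge1).\tag{3}
$$
For odd $f$,
$$
|Pf(y)|\le|y|^{1/2}\|f\|,\qquad\|Pf/y\|\le2\|f\|,\qquad\|Pf\|\le2\|yf\|.\tag{4}
$$
The last bound is Hardy's inequality for $\widehat{Pf}(k)=-\hat f(k)/|k|$. In particular $\|Pf\|_{H^3}\lesssim\|f\|_X$.

If $r$ is a real rational function bounded on $\mathbb R$, then $2\langle rHf,f\rangle=\langle[r,H]f,f\rangle$. The commutator has kernel $\frac{r(x)-r(y)}{\pi(x-y)}$, so it has finite rank by partial fractions.

We also use *Ehrling's lemma*. If $K$ is compact and $S$ is bounded and injective, both defined on a Hilbert space, then for each $\eta>0$ we have $\|Kh\|\le\eta\|h\|+C_\eta\|Sh\|$ in the respective norms. Indeed, unit vectors with $Sh_n\to0$ tend weakly to zero, so $Kh_n\to0$.

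### Local theory

For $W=(\omega,J)^T$, system (1) reads
$$
W_t+aMW_x=NW,\qquad M=\begin{pmatrix}u&-B\\-B&u\end{pmatrix},\qquad N=\begin{pmatrix}u_x&-B_x\\B_x&-u_x\end{pmatrix}.
$$
Thus $Z=(1+x^2)W$ solves the symmetric hyperbolic system $Z_t+aMZ_x=\tilde NZ$, where $\tilde N=N+\frac{2ax}{1+x^2}M$. The coefficients are linear in $Z$. By (4), $\|M\|_{H^{m+1}}+\|\tilde N\|_{H^m}$ is at most $C_m\|Z\|_{H^m}$ for all $m\ge0$, and at most $C\|W\|_X$ for $m=2$.

The usual iteration (as in [7, Ch. 2]) therefore preserves oddness, is bounded in $H^2$, and contracts in $L^2$ for a short time. The usual energy estimates give
$$
\tfrac d{dt}\|Z\|_{H^2}\lesssim\|W\|_X\|Z\|_{H^2},\qquad\tfrac d{dt}\|Z\|_{H^m}\le C_m\|Z\|_{H^2}\|Z\|_{H^m}.
$$
So data in $\mathcal S$ have a unique smooth solution with values in $\mathcal S$, and it continues as long as $\|W\|_X$ stays bounded. By (4), $u(t),B(t)\in L^2$.

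### Rescaling

From now on a superscript "ph" marks the solution of (1). Set
$$
W(y,\tau)=A\,W^{\rm ph}(Ly,t),\qquad t_\tau=A,\quad A_\tau=c_AA,\quad L_\tau=-c_\ell L,
$$
with $t(0)=0$, $L(0)=1$ and $A(0)=F'(0)/\omega_0'(0)=1+O(\delta)$. Let $u,B,M,N$ be formed from $W=(\omega,J)^T$ as before, and let primes denote $\partial_y$. Then
$$
W_\tau+(c_\ell y+aM)W'=(c_A+N)W,\qquad (u,B)^{\rm ph}(Ly,t)=\frac LA(u,B)(y,\tau).\tag{5}
$$
We choose
$$
c_\ell=\tfrac53-au'(0),\qquad c_A=\tfrac53-u'(0)+\nu,\qquad\nu=(1-a)\frac{B'(0)J'(0)}{F'(0)}.
$$
Given $W^{\rm ph}$, this is a smooth ODE for $(t,A,L)$, and $W$ is $C^1$ in $\tau$ with values in $X\times X$. Differentiating (5) at $y=0$ gives $\partial_\tau\omega'(0)=\nu\,(\omega'(0)-F'(0))$. Hence $\omega'(0)=F'(0)$ for all $\tau$.

Put $Q=U'$ and $V=\frac y3+\frac U2$. Direct computation gives
$$
VF'=(Q-1)F,\qquad-\tfrac13\le Q\le Q(0)=\tfrac83 .
$$
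Finally, write
$$
s=\omega-F,\qquad w=(s,J)^T,\qquad E=\|w\|_X,\qquad d=|a-\tfrac12|,\qquad\mu=E+d.
$$
Initially $\mu\lesssim\delta$. **Until the bootstrap is closed in Section 5, we work on an interval $[0,\tau_1]$ on which $\mu\le\mu_0$.** Here $\mu_0$ is a small absolute constant, and $\delta$ is chosen after $\mu_0$. By Sobolev embedding,
$$
|\nu|\lesssim\|J\|_{H^1},\qquad|c_A+1|+|c_\ell-\tfrac13|\lesssim d+\|w\|_{H^1}.\tag{6}
$$

## 3. The magnetic field

The second equation of (5) is
$$
J_\tau=\mathcal LJ-vJ'+g,\qquad\mathcal Lh=-Vh'-(1+Q)h+FHh+\tfrac12F'Ph,\tag{7}
$$
where $v=c_\ell y+au-V$ and $g=(c_A+1-Hs)J+sHJ+(a\omega'-\frac12F')B$. By (4) and (6),
$$
\|v'\|_\infty\lesssim\mu,\qquad\|g\|\lesssim\mu\|J\|.\tag{8}
$$

Let $y=\tan(\theta/2)$. For odd $h\in L^2$, expand $Ph=\sum_{k\ge1}b_k\sin k\theta$ and define the sequence $\xi=\xi(h)$ by
$$
\xi_0=b_1,\qquad\xi_1=\tfrac14b_1+b_2,\qquad\xi_k=b_k+b_{k+1}\quad(k\ge2).
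$$
The map $h\mapsto\xi$ is injective. Since $d\theta=2\,dy/(1+y^2)$, the $\ell^2$ norm satisfies $|\xi(h)|\lesssim\|Ph/y\|$. If $h\in X$ and $v$ is odd and Lipschitz, then (3) gives $P((vh)')=H(vh)=yH(vh/y)$. Hence
$$
|\xi(h)|\lesssim\|h\|,\qquad|\xi(vh')|\lesssim\|v'\|_\infty\|h\|.\tag{9}
$$

The key quadratic form is
$$
q=\xi_0^2-\xi_0\xi_2-6r^2,\qquad\text{where } r^2=\sum_{k\ge1}\xi_k^2 .
$$
For a bounded quadratic form $\mathcal F$ on $L^2_{\rm odd}$ and $h\in X$, let $\partial_{\mathcal L}\mathcal F$ denote the derivative of $\mathcal F$ at $h$ in the direction $\mathcal Lh$.

**Lemma 2.** *There is $c_0>0$ such that, for all $h\in X$,*
$$
\partial_{\mathcal L}|\xi|^2\le-\tfrac7{12}|\xi|^2,\qquad\partial_{\mathcal L}q\ge-\tfrac{23}{18}q+c_0|\xi|^2 .
$$

*Proof.* **The matrix.** Put $m=1+\cos\theta$. Then
$$
\partial_y=m\partial_\theta,\qquad F=-\tfrac43m\sin\theta,\qquad Q=\tfrac43m\cos\theta,\qquad V\partial_y=(1+\tfrac23\cos\theta)\sin\theta\,\partial_\theta .
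$$
Let $e_n=\sin n\theta$ and $h_n=-nme_n$. For $n\ge1$, the function $me^{in\theta}=2(1+iy)^{n-1}(1-iy)^{-n-1}$ lies in the Hardy space of the upper half-plane. Hence $Hh_n=nm\cos n\theta$ and $Ph_n=e_n$. Substitution gives
$$
\begin{aligned}
-\frac{6\mathcal Lh_n}m={}&\big[(8n-6n^2)\sin\theta+(4n-2n^2)\sin2\theta\big]\cos n\theta\\
&+\big[-6n+(4-10n)\cos\theta+(4-6n)\cos2\theta\big]\sin n\theta\\
={}&-(n+2)(n-1)e_{n+2}-(n+1)(3n-2)e_{n+1}-6ne_n\\
&+(3n^2-9n+2)e_{n-1}+(n^2-5n+2)e_{n-2}.
\end{aligned}
$$
Let $\dot b$ and $\dot\xi$ be the sequences associated with $(6\mathcal L+4)h$. Using $e_0=0$, $e_{-1}=-e_1$ and the convention $b_0=0$, we read off $\dot b_1=-4(b_2+b_3)$ and
$$
\dot b_k=-(k-3)b_{k-2}-(3k-5)b_{k-1}-2b_k+\big(3k-3-\tfrac4k\big)b_{k+1}+\big(k-1-\tfrac4k\big)b_{k+2}\qquad(k\ge2).
$$
In terms of $\xi$, with $k\ge3$ in the last line,
$$
\begin{aligned}
\dot\xi_0&=-4\xi_2,\\
\dot\xi_1&=-4\xi_1+\xi_2-\xi_3,\\
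\dot\xi_2&=-\tfrac12\xi_0-2\xi_1-4\xi_2+3\xi_3+\tfrac23\xi_4,\\
\dot\xi_k&=-(k-3)\xi_{k-2}-(3k-4)\xi_{k-1}-4\xi_k+\big(3k-1-\tfrac4k\big)\xi_{k+1}+\big(k-\tfrac4{k+1}\big)\xi_{k+2}.
\end{aligned}
$$

These identities hold for every $h\in X$. Indeed, both sides are continuous in the $L^2$ norm by (9), and the $h_n$ span a dense subspace of $L^2_{\rm odd}$ because $\langle h,h_n\rangle=-n\int he_n\,d\theta$. Also $Ph$ vanishes at infinity, so (3) gives $2\pi\sum k^2b_k^2=\|h\|^2+\|yh\|^2$. The sums below therefore converge absolutely.

**Its symmetric part.** The entries that grow with $k$ cancel, and
$$
\sum_{k\ge1}\xi_k\dot\xi_k=-\tfrac12\xi_0\xi_2-D,
$$
where
$$
D=4r^2+(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3)+\xi_2\xi_3+\sum_{k\ge3}\frac4k\xi_k\xi_{k+1}-\sum_{k\ge2}\frac{k-3}{k+1}\xi_k\xi_{k+2}.
$$
The parenthesis is at least $-\frac12(\xi_1^2+\xi_2^2+\xi_3^2)$. For every other product use $|\xi_j\xi_k|\le\frac12(\xi_j^2+\xi_k^2)$. The total loss in the coefficient of $\xi_k^2$ is $\frac12,\frac76,\frac53,\frac{43}{30}$ for $k=1,2,3,4$, and $1+\frac2{k(k+1)}$ for $k\ge5$. No loss exceeds $\frac53$, so $D\ge\frac73r^2$.

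**The two inequalities.** First,
$$
\xi\cdot\dot\xi=-\tfrac92\xi_0\xi_2-D\le\tfrac94|\xi|^2 .
$$
Next, the derivative $\dot q$ of $q$ in the direction $\dot\xi$ satisfies
$$
\begin{aligned}
\dot q-\tfrac13q&=\tfrac16\xi_0^2+\xi_0\big(2\xi_1+\tfrac73\xi_2-3\xi_3-\tfrac23\xi_4\big)+4\xi_2^2+2r^2+12D\\
&\ge\tfrac16\xi_0^2-\sqrt{19}\,|\xi_0|\,r+30r^2 .
\end{aligned}
$$
The last form is positive definite, since $19<4\cdot\frac16\cdot30$. The lemma follows from $\partial_{\mathcal L}|\xi|^2=\frac13\xi\cdot\dot\xi-\frac43|\xi|^2$ and $\partial_{\mathcal L}q=\frac16\dot q-\frac43q$. ∎

To absorb the errors in (7) we need a gain in $\|h\|^2$. Let $\rho=V/y=1+\frac23\cos\theta\in[\frac13,\frac53]$, and define
$$
I(h)=\int\rho h^2\,dy,\qquad\mathcal E=|\xi|^2+\eta I,\qquad\mathcal Q=q-\eta I .
$$

**Lemma 3.** *For every sufficiently small $\eta>0$, we have $\mathcal Q(F)>0$, and there is $c_1>0$ such that, for all $h\in X$,*
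$$
\partial_{\mathcal L}\mathcal E\le-\tfrac12\mathcal E-c_1\|h\|^2,\qquad\partial_{\mathcal L}\mathcal Q\ge-\tfrac{23}{18}\mathcal Q+c_1\|h\|^2 .
$$

*Proof.* Since $(V\rho)'=\rho(\frac23+Q-\rho)$, integration by parts gives
$$
\partial_{\mathcal L}I=-\int\big(\tfrac43+Q+\rho\big)\rho h^2+\langle Kh,h\rangle,\qquad K=[\rho F,H]+\rho F'P .
$$
Here $Q+\rho\ge0$. The operator $K$ is compact on $L^2$: its first term has finite rank, and its second is Hilbert–Schmidt because $\int|y|F'^2<\infty$. Ehrling's lemma with $Sh=\xi(h)$ gives
$$
\partial_{\mathcal L}I\le-\tfrac{13}{10}I+C|\xi|^2 .
$$
Since $\frac{13}{10}>\frac{23}{18}$, both inequalities follow from Lemma 2 once $C\eta\le\min(c_0,\frac1{12})$. Finally $PF=\frac43\sin\theta$, so $\xi(F)=(\frac43,\frac13,0,\dots)$ and $q(F)=\frac{10}9>0$. ∎

Fix such an $\eta$. Then $\mathcal E\asymp\|h\|^2$, and completing the square in $\xi_2$ gives
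$$
\mathcal Q(h)\le q(h)\le\tfrac{25}{24}\xi_0^2\lesssim\|Ph\|_\infty^2.\tag{10}
$$

**Proposition 4.** *There is an absolute constant $\sigma\in(0,\frac18)$ such that, on $[0,\tau_1]$,*
$$
\|J\|\lesssim\varepsilon e^{-\tau/4},\qquad\|B\|_\infty\gtrsim\varepsilon e^{(-\frac{23}{36}+2\sigma)\tau}.
$$

*Proof.* The terms $-vJ'+g$ in (7) contribute $O(\mu\|J\|^2)$ to the time derivatives of $\mathcal E(J)$ and $\mathcal Q(J)$. For $|\xi|^2$ and $q$ this follows from (8) and (9). For $I$ it follows from (8) and $-2\int\rho vJJ'=\int(\rho v)'J^2$, since $y\rho'$ is bounded.

For small $\mu_0$ and $\sigma$, Lemma 3 and $|\mathcal Q(J)|\lesssim\|J\|^2$ therefore give
$$
\tfrac d{d\tau}\mathcal E(J)\le-\tfrac12\mathcal E(J),\qquad\tfrac d{d\tau}\mathcal Q(J)\ge\big(-\tfrac{23}{18}+4\sigma\big)\mathcal Q(J).
$$
At $\tau=0$ we have $J=A(0)\varepsilon f$ with $f$ close to $F$, so both forms are positive and comparable to $\varepsilon^2$. Integrate and use (10). ∎

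## 4. The vorticity

Let $\tilde Pf=Pf-yHf(0)$. The first equation of (5) is $\omega_\tau=\Phi(\omega)+G$, where
$$
\Phi(\omega)=-\big(\tfrac53y+a\tilde P\omega\big)\omega'+\big(\tfrac53+(\tilde P\omega)'\big)\omega,\qquad G=\nu\omega-JB'+aBJ'.
$$
Let $\langle\cdot,\cdot\rangle_\varphi$ and $\|\cdot\|_\varphi$ refer to $L^2(\varphi\,dy)$, with $\varphi=(1+y^{-2})^2$. For $z\in X$ with $z'(0)=0$, the Cauchy–Schwarz and Hardy inequalities give
$$
\|z\|+|Hz(0)|\lesssim\|z\|_\varphi\lesssim\|z\|_X.\tag{11}
$$

**Lemma 5.** *For $i=1,2$, let $\omega_i=F+s_i\in\mathcal S$ with $s_i'(0)=0$ and $d+\|s_i\|_X\le\mu_0$. Then $z=\omega_1-\omega_2$ satisfies*
$$
\langle\Phi(\omega_1)-\Phi(\omega_2),z\rangle_\varphi\le-\tfrac16\|z\|_\varphi^2 .
$$

*Proof.* Put $p=\tilde Pz$ and $v_1=\tilde P(a\omega_1-\frac12F)$. Then
$$
\begin{aligned}
\Phi(\omega_1)-\Phi(\omega_2)={}&\big[-Vz'+(Q-1)z+Fp'-\tfrac12F'p\big]\\
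&+\big[-v_1z'+(\tilde Ps_1)'z+s_2p'-(a\omega_2-\tfrac12F)'p\big].
\end{aligned}
$$
The function $k=z/y^2$ is smooth and odd, and (3) gives $p'=yH(yk)=y^2Hk$. Hence $\|p'/y\|$ and $\|p'/y^2\|$ are at most $\|z\|_\varphi$, and $\|p/y^3\|\le\frac25\|z\|_\varphi$.

Consider the first bracket. With $\sin\theta=2y/(1+y^2)$, a direct computation gives $Q-1+\frac{(V\varphi)'}{2\varphi}=-\frac56-\sin^2\theta$. Thus
$$
\langle-Vz'+(Q-1)z,z\rangle_\varphi=-\tfrac56\|z\|_\varphi^2-\|z\sin\theta\|_\varphi^2 .
$$
Since $F\varphi=-\frac{16}3y^{-3}$, we have $\langle Fp',z\rangle_\varphi=-\frac{16}3\langle H(yk),yk\rangle=0$. Finally,
$$
\tfrac12|y^3F'|\sqrt\varphi=\frac{8|y|\,|1-3y^2|}{3(1+y^2)^2}\le4|\sin\theta|,
$$
so
$$
\tfrac12|\langle F'p,z\rangle_\varphi|\le\tfrac85\|z\|_\varphi\|z\sin\theta\|_\varphi\le\tfrac{16}{25}\|z\|_\varphi^2+\|z\sin\theta\|_\varphi^2 .
$$
The first bracket therefore contributes at most $-\frac{29}{150}\|z\|_\varphi^2$.

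The second bracket contributes $O(\mu_0\|z\|_\varphi^2)$. For its first two terms, integrate by parts and use $|y\varphi'|\le4\varphi$ and $\|v_1'\|_\infty+\|(\tilde Ps_1)'\|_\infty\lesssim\mu_0$. For the third, use
$$
\|s_2p'\|_\varphi\le\|ys_2\|_\infty\|p'/y\|+\|s_2\|_\infty\|p'/y^2\| .
$$
For the fourth, use $\sqrt\varphi\,|p|\lesssim(1+|y|)\|z\|_\varphi$. This follows from $|p|\le|y|^{5/2}\|p'/y^2\|$ when $|y|\le1$, and from (4) and (11) when $|y|\ge1$. Since $\frac{29}{150}>\frac16$, the lemma holds for small $\mu_0$. ∎

We next bound the forcing $G$. The choice of $\nu$ gives $G'(0)=0$, so by Hardy's inequality
$$
\|G\|_\varphi\le\|G\|+2\|(G/y)'\|,\qquad \frac Gy=\nu\frac\omega y-\frac JyB'+a\frac ByJ'.
$$
For odd $f$ we have $f(y)/y=\int_0^1f'(ty)\,dt$, so $\|f/y\|_{H^1}\lesssim\|f'\|_{H^1}$. Use this bound, the algebra property of $H^1$, (6), and $\|BJ'\|\le\|B'\|_\infty\|yJ'\|$. With $E\le1$ and Proposition 4, we obtain
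$$
\|G\|_\varphi\lesssim\|J\|_{H^1}\lesssim\|J\|^{1/2}\lesssim\delta^{1/2}e^{-\tau/8}.\tag{12}
$$
Also $\Phi(F)=-(a-\frac12)F'\tilde PF$, so $\|\Phi(F)\|_\varphi\lesssim d$. Lemma 5 with $(\omega_1,\omega_2)=(\omega,F)$ and Gronwall's inequality now give
$$
\|s\|_\varphi\lesssim d+\delta^{1/2}e^{-\tau/8}.\tag{13}
$$

## 5. Proof of Theorem 1

**Step 1: the estimate in $X$.** Define the matrices
$$
\mathsf v=(c_\ell y-V)\,\mathrm{Id}+aM,\qquad \mathsf n=(c_A+1)\,\mathrm{Id}+N-\operatorname{diag}(Q,-Q).
$$
With $T_\pm f=-Vf'+(-1\pm Q)f$, equation (5) becomes
$$
w_\tau=\binom{T_+s}{T_-J}+FHw+(\mathsf nw-\mathsf vw')+R,\qquad R=\binom{(c_A+1)F-vF'}{aBF'}.
$$
We pair each of the four terms with $w$ in $X$.

Since $V=\frac y3+\frac U2$ and $U^{(j)}=O((1+|y|)^{-1-j})$, integration by parts gives
$$
\langle T_\pm f,f\rangle_X=-\tfrac12\|yf\|^2-\tfrac56\|yf'\|^2+\int\Big(-\tfrac32+\big(\pm1-\tfrac34\big)Q\Big)(f'')^2+O\big(\|f\|_{H^1}\|f\|_X\big).
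$$
The coefficient in the integral is at most $-\frac56$, because $-\frac13\le Q\le\frac83$.

For the second term, the product rule gives
$$
\langle FHw,w\rangle_X=\tfrac12\langle[F,H]w'',w''\rangle+O(\|w\|_{H^1}E).
$$

The third term contributes $O(\mu E^2)$. Indeed, $\mathsf v$ is symmetric, $\mathsf v(0)=0$, and
$$
\|\mathsf v'\|_{W^{1,\infty}}+\|\mathsf n\|_{W^{1,\infty}}+\|\mathsf n''\|\lesssim\mu .
$$
For $(\psi,j)=(y^2,0),(y^2,1),(1,2)$, symmetry gives
$$
-\int\psi\,\mathsf vw^{(j+1)}\cdot w^{(j)}=\tfrac12\int(\psi\mathsf v)'w^{(j)}\cdot w^{(j)},\qquad|(\psi\mathsf v)'|\lesssim\mu\psi .
$$
All remaining products have an $O(\mu)$ coefficient in $L^\infty$, except $\mathsf n''w$, whose norm is at most $\|\mathsf n''\|\|w\|_\infty$.

For the last term, (4) and (6) give $\|R\|_X\lesssim d+\|w\|_{H^1}$. Altogether,
$$
\tfrac12\tfrac d{d\tau}E^2\le-\big(\tfrac12-C\mu\big)E^2+CE\big(d+\|w\|_{H^1}+\|[F,H]w''\|\big).
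$$
By interpolation and Ehrling's lemma, the last two norms are bounded by an arbitrarily small multiple of $E$ plus a multiple of $\|w\|$. For small $\mu_0$ this gives
$$
\tfrac d{d\tau}E^2\le-\tfrac12E^2+C\big(d^2+\|w\|^2\big).
$$
Proposition 4 and (13) bound $\|w\|$, and we conclude that
$$
E\lesssim d+\delta^{1/2}e^{-\tau/8}.\tag{14}
$$

**Step 2: global existence in $\tau$.** For small $\delta$, (14) improves $\mu\le\mu_0$ to $\mu\le\mu_0/2$. By continuity, all our estimates hold on the maximal interval $[0,\tau_*)$ of the rescaled solution.

Suppose $\tau_*<\infty$. By (6), $A^{\pm1}$ and $L^{\pm1}$ stay bounded, and hence so does $\|W^{\rm ph}\|_X$. The physical solution then continues beyond $t(\tau_*)$, and the ODE for $(t,A,L)$ continues beyond $\tau_*$. This contradiction shows $\tau_*=\infty$.

**Step 3: convergence of the rates.** Let $\omega_1,\omega_2$ come from two such solutions with the same $a$, possibly the same solution. Lemma 5, (12) and Gronwall's inequality give
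$$
\|\omega_1(\tau+h)-\omega_2(\tau)\|_\varphi\lesssim e^{-\tau/8}\qquad\text{uniformly in }h\ge0.
$$
By (11), $u'(0)=H\omega(0)$ converges at this rate to a limit that depends only on $a$. Also $|\nu|\lesssim e^{-\tau/8}$. Therefore
$$
c_A=-\alpha+O(e^{-\tau/8}),\qquad c_\ell=\beta+O(e^{-\tau/8}),
$$
where $\alpha,\beta$ depend only on $a$. Letting $\tau\to\infty$ in (6) and (14) gives $|\alpha-1|+|\beta-\frac13|\lesssim d$.

**Step 4: physical variables.** Integration gives $A\asymp e^{-\alpha\tau}$ and $L\asymp e^{-\beta\tau}$. Hence $T=\int_0^\infty A\,d\tau$ is finite and $T-t\asymp e^{-\alpha\tau}$. Since $\|u-U\|_\infty\lesssim E$ is small, (5) gives
$$
\|u^{\rm ph}(t)\|_\infty\asymp e^{(\alpha-\beta)\tau}\asymp(T-t)^{-\kappa_a},\qquad\kappa_a=1-\frac\beta\alpha=\frac23+O(d).
$$
Put $\gamma=\frac1{36}+\sigma\in(\frac1{36},\frac16)$. For small $\delta$,
$$
\alpha-\beta-\tfrac{23}{36}+2\sigma=\gamma+\sigma+O(d)\ge\alpha\gamma .
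$$
Proposition 4 and (5) now give $\|B^{\rm ph}(t)\|_\infty\gtrsim\varepsilon e^{\alpha\gamma\tau}\asymp\varepsilon(T-t)^{-\gamma}$. Smoothness and $u^{\rm ph}(t),B^{\rm ph}(t)\in L^2$ were shown in Section 2. ∎

## 6. Complement: the spectral exponent

Statement (A) asks only for some $\lambda_*$ in the given interval. In the proof in [4], $\lambda_*$ is an eigenvalue of $\mathcal L$. We show that our solutions satisfy (2) with that value too.

Consider $\mathcal L$ on $L^2_{\rm odd}$ with domain $\{h:yh'\in L^2\}$. It is a bounded perturbation of $-V\partial_y$. So it generates a strongly continuous semigroup, and the odd test functions form a core.

**Proposition 6.** *Let $a=\frac12$ and $\lambda=\sup\operatorname{Re}\operatorname{spec}\mathcal L$. The solutions of Theorem 1 satisfy $\|B^{\rm ph}(t)\|_\infty\gtrsim\varepsilon(T-t)^{-2/3-\lambda}$.*

*Proof.* We use Krein's theorem [5]: if a bounded operator preserves a closed convex normal cone with nonempty interior, then its adjoint has an eigenvector that is nonnegative on the cone.

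Let $\mathcal C_\eta=\{h:\xi_0\ge0,\ q\ge\eta I\}$. Completing the square in $\xi_2$ shows that this is a closed convex cone on which $\|h\|\asymp\xi_0$. In particular it is normal. It contains $F$ in its interior.

Lemma 3 extends to the domain of $\mathcal L$ by density. It shows that $e^{\tau\mathcal L}$ decays and preserves both $\mathcal C_\eta$ and $\mathcal C_{\eta/2}$, since $\xi_0$ cannot vanish while $\mathcal Q>0$. Apply Krein's theorem to $\mathcal C_{\eta/2}$ and $(1-\mathcal L)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\mathcal L}d\tau$, which has dense range. We get $\zeta\ne0$, nonnegative on $\mathcal C_{\eta/2}$, with $\mathcal L^*\zeta=\lambda_0\zeta$ for some real $\lambda_0$.

Each $h\in\mathcal C_\eta$ is the centre of a ball of radius $c\|h\|$ inside $\mathcal C_{\eta/2}$. Hence $\langle\zeta,h\rangle\asymp\|h\|$ on $\mathcal C_\eta$, and so $\|e^{\tau\mathcal L}h\|\asymp e^{\lambda_0\tau}\|h\|$ there. Since $\mathcal C_\eta$ has interior, $\|e^{\tau\mathcal L}\|\lesssim e^{\lambda_0\tau}$. Thus $\lambda_0=\lambda$.

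The proof of Proposition 4 shows that $J(\tau)\in\mathcal C_\eta$. Since $\zeta$ is in the domain of $\mathcal L^*$, we have $|\langle\zeta,(Vh)'\rangle|\lesssim\|h\|$ on the domain of $\mathcal L$. Taking $h=vJ/V$ and using (7) and (8), we get
$$
\tfrac d{d\tau}\log\langle\zeta,J\rangle=\lambda+O(\mu).
$$
Here $d=0$, so $\mu$ is integrable by (14). Therefore $\|B\|_\infty\gtrsim\xi_0(J)\asymp\langle\zeta,J\rangle\asymp\varepsilon e^{\lambda\tau}$. Return to physical variables as in Step 4. ∎

## References

1. J. Chen, *Singularity formation and global well-posedness for the generalized Constantin–Lax–Majda equation with dissipation*, Nonlinearity 33 (2020); arXiv:1908.09385.
2. J. Chen, T. Y. Hou and D. Huang, *On the finite time blowup of the De Gregorio model for the 3D Euler equations*, Comm. Pure Appl. Math. 74 (2021).
3. M. Dai, B. Vyas and X. Zhang, *1D model for the 3D magnetohydrodynamics*, J. Nonlinear Sci. 33 (2023); arXiv:2107.02920.
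4. M. Dai and X. Yang, *Finite-time blowup in a one-dimensional magnetohydrodynamics model*, arXiv:2611.20596 (2026).
5. M. G. Krein and M. A. Rutman, *Linear operators leaving invariant a cone in a Banach space*, Uspekhi Mat. Nauk 3:1 (1948), 3–95.
6. P. M. Lushnikov, D. A. Silantyev and M. Siegel, *Collapse versus blow-up and global existence in the generalized Constantin–Lax–Majda equation*, J. Nonlinear Sci. 31 (2021); arXiv:2010.01201.
7. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
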